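\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\ts}{\vspace{\baselineskip}\noindent{\bf Proof.}$\;\;$}
\newcommand{\ZZ}{{\bf Z}}
\newcommand{\RR}{{\bf R}}
\newcommand{\CC}{{\bf C}}
\newcommand{\FF}{{\bf F}}
\newcommand{\PP}{{\bf P}}
\newcommand{\BB}{{\bf B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\tE}{{\tilde E}}
\newcommand{\tchi}{{\tilde\chi}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Aut}{{\rm Aut}}

\begin{document}

\title[Cubic surfaces attached to cubic threefolds]
{Maps from the moduli space of marked cubic threefolds to a Gaussian ball
quotient and to Naruki's moduli space}
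\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a smooth cubic threefold with a level two structure determines
$19635$ smooth marked cubic surfaces, and that these determine the general
threefold up to finitely many possibilities. The resulting maps to the moduli
space of marked cubic surfaces are dominant. They factor through dominant maps
to a seven dimensional ball quotient over the Gaussian integers. To obtain
them we prove that the complement of a divisor in a fourteen dimensional
orthogonal modular variety retracts onto the regular part of this ball
quotient. We also describe the ball quotient by $765$ cross ratios and we show
that its Baily-Borel compactification is a Calabi-Yau variety.
\end{abstract}

\maketitle

{\bf Introduction}

\

The moduli space $\cM^0$ of smooth marked cubic surfaces is known in great
detail. Naruki \cite{N} embedded it by means of Cayley's cross ratios, and
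Allcock, Carlson and Toledo \cite{ACT1} identified it with an open subset of a
$4$-ball quotient. Allcock and Freitag \cite{AF} and van Geemen \cite{vG}
connected the two descriptions: the cross ratios are quotients of Borcherds
products.

Cubic threefolds also have a ball quotient, of dimension ten and again over
the Eisenstein integers (\cite{ACT2}, \cite{LS}). The analogue of a marking is
a level two structure on the intermediate jacobian, and the Weyl group
$W(E_6)\cong O^-_6(2)$ is replaced by $O^-_{10}(2)$. (We write $O^-_{2n}(2)$ for
the full orthogonal group.) Donagi \cite{D} related cubic threefolds with an
even point of order two to abelian fourfolds. We denote the moduli space of
smooth marked cubic threefolds by $\cT$.

The group $O^-_8(2)$, which lies between these two, acts on a $7$-ball
quotient $\cG$ defined over the Gaussian integers. The lattice involved is due
to Allcock. It is discussed by Heckman in \cite{He}, \S 9, as a small analogue
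of the lattice in Allcock's monstrous proposal, and its mirrors give
Kond\=o's ball quotient for plane quartics. Let $\cG^0\subset\cG$ be the
complement of the mirrors.

In this paper we show that these three spaces form a tower. There are dominant
morphisms
$$
\cT\stackrel{\Phi}{\longrightarrow}\cG^0\longrightarrow\cM^0
$$
between varieties of dimension $10$, $7$ and $4$, which are equivariant for
parabolic subgroups of the orthogonal groups (Theorem \ref{main}). There are
$495$ maps $\Phi$ and $19635$ compositions. Thus a marked cubic threefold has
periods in a Gaussian ball, and it determines smooth cubic surfaces without the
choice of a hyperplane. Together these surfaces account for all ten of its
moduli (Theorem \ref{finite}).

The map $\Phi$ comes from a result on modular varieties. The $7$-ball lies in a
domain of type IV of dimension $14$. We prove that, after removing one
arrangement of mirrors, the orthogonal modular variety retracts algebraically
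onto $\cG^0$ (Theorem \ref{retract}).

For the proof we need a model of $\cG^0$ like Naruki's model of $\cM^0$. We
find that $\cG^0$ is the normalization of a closed subvariety of a torus, with
$765$ cross ratios as coordinates (Theorem \ref{model}). We also identify $\cG$
birationally with the Kuga-Sato variety of the cusp form of weight $8$ and
level $2$. The latter is known to have Kodaira dimension zero \cite{BF}, and it
thus obtains a Calabi-Yau model with an action of $O^-_8(2)$ (Theorem
\ref{kuga} and Corollary \ref{cy}).

The closest earlier work is that of Laza, Pearlstein and Zhang \cite{LPZ} on
the periods of a cubic threefold with a hyperplane, on which we rely. We
transport Naruki's cross ratios to their period domain and then change the
lattice. The decisive fact is that the cross ratios of a lattice and those of
its dual have perpendicular gradients (Theorem \ref{orth}). The passage from the
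type IV domain to the ball in \ref{planes} is a standard application of the
Torelli theorem, as in \cite{YZ}. Indexing Borcherds products by maximal
singular subspaces is an idea of Kond\=o \cite{K}. We do not prove that $\cT$ is
embedded by its cubic surfaces, and we do not obtain equations for the image.

\section{Cubic hypersurfaces and their moduli spaces}

\subsection{} We fix notation and state the results from the literature that
we use. All varieties are over $\CC$.

\subsection{The orthogonal geometry.}\label{triads}
Let $V_n$ be the quadratic space over $\FF_2$ of dimension $2n$ and Witt index
$n-1$, with quadratic form $q$. A nonzero vector, or a subspace, is singular if
$q$ vanishes on it, and $\delta$ is nonsingular if $q(\delta)=1$. If $I$ is a
singular subspace of dimension $k$, then $I^\perp/I\cong V_{n-k}$. We tacitly
fix such isometries.

Let $Z$ be a maximal singular subspace. Then $Z^\perp-Z$ consists of three
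cosets of $Z$, all of whose elements are nonsingular. Two of these elements are
perpendicular iff they lie in the same coset. An ordering
$c=(C_1,C_2,C_3)$ of the cosets will be called a triad. There are $45$
subspaces $Z$ in $V_3$ and $765$ in $V_4$. The space $V_5$ has $495$ singular
vectors and $19635$ singular planes.

\subsection{Naruki's cross ratios.}\label{naruki}
Let $Q$ be the root lattice of $E_6$. A marking of a smooth cubic surface $S$
identifies $Q$ with $K_S^\perp\subset Pic(S)$. One has $Q/2Q\cong V_3$ and
$W(E_6)\cong O(V_3)$, and the nonsingular vectors are the classes of the $36$
positive roots. A triad is a subsystem $D_4$ with an ordering of its three
quadruples of perpendicular positive roots.

For each triad $c$ there is a cross ratio
$r_c:\cM^0\rightarrow\PP^1-\{0,1,\infty\}$, and $W(E_6)$ permutes these
functions as it permutes the triads. They embed $\cM^0$ as a closed subvariety
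of a torus. Let $D_\alpha$ be the divisor of nodal surfaces with vanishing root
$\alpha$. The function $r_c$ takes the value $0$, $\infty$ or $1$ on $D_\alpha$
iff $\alpha$ is in $C_1$, $C_2$ or $C_3$ respectively, and it does so with
multiplicity one. See \cite{N} and \cite{vG}, \S 5.

\subsection{Cubic fourfolds.}\label{four}
A Hodge isometry between the middle cohomology groups of two smooth cubic
fourfolds, which preserves the square of the hyperplane class, is induced by a
unique projective isomorphism (\cite{V}, \cite{Z}). Cubic fourfolds with simple
singularities are stable, and the period map extends to an open embedding of
their moduli space (\cite{La}, \cite{Lo}).

\subsection{A cubic threefold with a hyperplane.}\label{lpz}
The following results are in \cite{LPZ}. Let $X=\{F=0\}\subset\PP^4$ be a
smooth cubic threefold and let $H=\{l=0\}$ be a hyperplane such that
$S=X\cap H$ is smooth. The cubic fourfold
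$$
Y:\quad F+lz^2=0
$$
is smooth and has the involution $\iota:z\mapsto -z$. The invariant lattice
$M\subset H^4(Y,\ZZ)$ consists of the cones over the classes in $Pic(S)$, with
the form $(a\cdot K_S)(b\cdot K_S)-2a\cdot b$. It has discriminant $64$. The
anti-invariant lattice $T$ has signature $(14,2)$, and it is the sum of two
hyperbolic planes and three root lattices $D_4$. Since half of the cone over a
class in $K_S^\perp$ lies in $M^*$, a marking of $S$ gives isomorphisms
$$
Q/2Q\;\cong\;M^*/M\;\cong\;T^*/T ,
$$
under which $q$ corresponds to the norm modulo $2$ on $T^*$.

Let $\cD$ be a component of
$\{[w]\in\PP(T\otimes\CC):\,(w,w)=0,\;(w,\bar w)<0\}$, and let $O^+(T)$ be its
stabilizer in $O(T)$. Let $\cH_n$ be the union of the hyperplanes $x^\perp$ with
$x\in T$, $x^2=2$, and let $\cH_t$ be the union of those with $x\in T^*$,
$x^2=1$. The period map is an isomorphism from the moduli space of pairs $(X,H)$
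onto $(\cD-\cH_n-\cH_t)/O^+(T)$. It extends to an isomorphism from a GIT
quotient onto the Baily-Borel compactification. Pairs in which $X$ has at most
nodes and $H$ is at worst simply tangent are stable, and their periods lie in
$\cD$. The divisor where $X$ is singular corresponds to $\cH_n$, and the divisor
where $S$ is singular corresponds to $\cH_t$.

\section{Cross ratios on a domain of type IV}

\subsection{The lattices.}\label{lattices}
We say that an even lattice $T$ of signature $(14,2)$ has type $n$ if
$T^*/T\cong\FF_2^{2n}$ and all norms in $T^*$ are integers. With
$q(x)=x^2\bmod 2$ one then has $T^*/T\cong V_n$, by Milgram's formula. Two
lattices of the same type are isometric (\cite{Ni}, Theorem 3.6.2). For $n=3,4$
they split off a hyperbolic plane, so the isometry can be chosen to respect
given components $\cD$ of the period domains.

Let $\tilde O(T)$ be the kernel of $O^+(T)\rightarrow O(V_n)$. For a subset
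$C\subset V_n$ we define a reduced divisor in $\cD$ by
$$
\cH(C):=\bigcup x^\perp\qquad(x\in T^*,\quad x^2=1,\quad x\bmod T\in C),
$$
and we write $\cH(T):=\cH(V_n)$.

There are two ways to change the lattice without changing $\cD$. For a singular
subspace $I$ of dimension $k$, its inverse image $T_I\subset T^*$ has type
$n-k$ and discriminant group $I^\perp/I$. Next, let $T^\vee$ be $T^*$ with the
form multiplied by $2$. It has type $8-n$, and its discriminant group is
$T/2T^*$ with the form $x^2/2\bmod 2$. The divisor $\cH(T^\vee)$ is the union
of the $x^\perp$ with $x\in T$ and $x^2=2$. The lattice in \ref{lpz} has type
$3$, and there $\cH_t=\cH(T)$ and $\cH_n=\cH(T^\vee)$.

\subsection{Proposition.}\label{cross}
Let $T$ have type $n\geq 3$. For each triad $c$ in $V_n$ there is a unique
rational function $r_c$ on $\cD/\tilde O(T)$ such that, on $\cD$,
$$
(r_c)=\cH(C_1)-\cH(C_2),\qquad (r_c-1)=\cH(C_3)-\cH(C_2).
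$$
For each singular subspace $I$ of dimension $n-3$ there is a dominant morphism
$$
S_I:(\cD-\cH(T))/\tilde O(T)\longrightarrow\cM^0 ,
$$
equivariant for the stabilizer of $I$. The cross ratios of $S_I$ are the $r_c$
whose subspace $Z$ contains $I$.

\ts
Invariant holomorphic functions on $\cD$ are constant by Koecher's principle.
So if $r$ and $r'$ both have the required divisors, then $r'=ar$ and
$r'-1=b(r-1)$ for constants $a,b$. This gives $r=r'$. In particular, once the
$r_c$ exist, $O^+(T)$ permutes them as it permutes the triads.

Assume that $n=3$. The moduli space of pairs $(X,H)$ with a marking of $S$ is a
connected $W(E_6)$-cover of the moduli space of pairs. By \ref{lpz} it is
isomorphic to $(\cD-\cH_n-\cH_t)/\tilde O(T)$. Let $r_c$ be the cross ratio of
$S$. In the general point of $\cH_n$ the surface $S$ is smooth, so $r_c$ and
$r_c-1$ are units outside $\cH_t$. As $\cM^0$ is closed in the torus, the map to
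$\cM^0$ extends over the complement of $\cH_t$.

In the general point of $x^\perp\subset\cH_t$ the surface $S$ has one node, and
the map $(X,H)\mapsto S$ is smooth. Both $\cD\rightarrow\cD/O^+(T)$ and the
cover given by the markings of $S$ have ramification index two there. The
inertia group of $x^\perp$ is generated by the reflection in $x$, which acts on
$V_3$ as the reflection in the class $\alpha$ of $x$. Thus $x^\perp$ maps to
$D_\alpha$, with multiplicity one. The divisors of $r_c$ and $r_c-1$ now follow
from \ref{naruki}.

For $n>3$ we apply this to $T_I$, noting that
$\tilde O(T)\subset\tilde O(T_I)$. The vectors of norm one in $T_I^*$ are those
of $T^*$ whose class is in $I^\perp$. The triads of $I^\perp/I$ are the images of
the triads with $I\subset Z$. Hence the cross ratios of $T_I$ have the required
divisors, and every $Z$ contains some $I$.
\qed

\subsection{Borcherds products.}
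The difference of the characteristic functions of $C_1$ and $C_2$ is supported
on nonsingular vectors and equals its Fourier transform. Its product with
$\eta^{-12}$ is therefore a modular form of weight $-6$ for the Weil
representation of $T$. The associated Borcherds product (\cite{Bo}, Theorem
13.3) has weight zero and the same divisor as $r_c$, so it is a constant
multiple of $r_c$. We will not need this.

\subsection{Gradients.}
The tangent space at $w$ to the affine cone over $\cD$ is $w^\perp$. The
differential of a function on $\cD$ is a linear form on $w^\perp/\CC w$, which
is a non-degenerate quadratic space of dimension $14$. We denote the dual
bilinear form by $\langle\;,\;\rangle$.

\subsection{Theorem.}\label{orth}
Let $T$ have type $n$ with $3\leq n\leq 5$. If $r$ is a cross ratio of $T$ and
$r'$ is a cross ratio of $T^\vee$, then $\langle dr,dr'\rangle=0$.

\ts
The function $\psi:=\langle dr/r,\,dr'/r'\rangle$ on the cone is homogeneous of
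degree $-2$ and invariant under $\tilde O(T)\cap\tilde O(T^\vee)$. So it is a
meromorphic modular form of weight two, with poles in
$\cH(T)\cup\cH(T^\vee)$. These two divisors have no common component, because
$2$ is not the square of a rational number.

Let $x\in T^*$ have norm one. Along $x^\perp$ the form $dr'/r'$ is generically
regular, and $dr/r$ has at most a simple pole, whose residue is a multiple of the
linear form $(x,\cdot)$. Hence the residue of $\psi$ is a multiple of the
derivative of $\log r'$ in the direction $x$. The reflection
$$
s_x(y)=y-2(x,y)x
$$
acts trivially on $T/2T^*$, so it lies in $\tilde O(T^\vee)$ and
$r'\circ s_x=r'$. Therefore this derivative is zero on $x^\perp$, and $\psi$ has
no pole along $\cH(T)$. After interchanging $T$ and $T^\vee$ we find that $\psi$
is holomorphic. A non-constant holomorphic modular form on $\cD$ has weight at
least $6$, the singular weight (\cite{Bo1}, \S 3). Thus $\psi=0$.
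\qed

\section{The Gaussian ball quotient}

\subsection{The lattice $L$.}\label{defL}
Let $\cO=\ZZ[i]$ and $p=1+i$. Let $L$ be the $\cO$-lattice with a hermitian
form $h$ of signature $(7,1)$ and dual lattice $L^*=p^{-1}L$. It is unique, by
the local classification \cite{J} and strong approximation. Explicitly,
$$
L=\cO e\oplus\cO f\oplus L_0,\qquad h(e,e)=h(f,f)=0,\quad h(e,f)=p,
$$
where $L_0$ is the sum of three Gaussian lattices $D_4$ (cf.\ \cite{Ba}). With
the form $(x,y)={\rm Re}\,h(x,y)$ it is a lattice of type $4$.

Multiplication by $i$ is an isometry $J$ of this lattice. For a suitable choice
of the component $\cD$, the set
$$
\BB:=\{[w]\in\cD:\;Jw=iw\}
$$
is the $7$-ball of $L$. The roots of $L$ are its vectors of norm two. They are
the $px$ with $x\in L^*$ of norm one, and $\BB\cap\cH(L)$ is the union of their
mirrors. A mirror determines $x$ up to a unit, so it has a class in
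$V_4=L^*/L$. It is cut out by the two hyperplanes $x^\perp$ and $(Jx)^\perp$.

We write $\Aut$ for the unitary group of an $\cO$-lattice. Let $\Gamma$ be the
kernel of $\Aut(L)\rightarrow O(V_4)$; it contains the scalars. We define
$$
\cG:=\BB/\Gamma,\qquad \cG^0:=(\BB-\cH(L))/\Gamma .
$$
If a primitive $y\in L$ defines a reflection of $L$, then $h(y,y)$ divides
$2p$, so $y$ is a root. The reflection of order four in a root acts on $V_4$ as
the reflection in the class of its mirror, and its square is in $\Gamma$. Thus
the ramification divisor of $\BB\rightarrow\cG$ is the sum of the mirrors. On
$\cG$ the function $r_c$ takes the values $0,\infty,1$, with multiplicity one,
exactly on the mirrors with class in $C_1,C_2,C_3$.

\subsection{Lemma.}\label{onto}
The homomorphism $\Aut(L)\rightarrow O(V_4)$ is surjective.

\ts
The group $O(V_4)$ is generated by reflections, so it suffices to show that each
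nonsingular class in $L/pL$ contains a root. When $b$ runs over a class modulo
$p$, the norm of $e+bf+y$ runs over a class modulo $4$. This settles the classes
in which the coefficient of $e$ is odd, and similarly those in which the
coefficient of $f$ is odd. A nonsingular class in $L_0/pL_0$ is the sum of two
such classes which are not perpendicular. So it is the image of one of them
under the reflection in the other.
\qed

\subsection{A cubic surface with a plane.}\label{setup}
Let $S=\{g=0\}\subset\PP^3$ be a smooth marked cubic surface and let $E\subset S$
be the section by a plane $m=0$. These data form a $\PP^3$-bundle $\cP$ over
$\cM^0$. Let $\cP^0$ be the open subset where $E$ is smooth. The cubic fourfold
$$
Y:\quad g(x)+m(x)y^2+yz^2=0
$$
has the automorphism $\sigma(x,y,z)=(x,-y,iz)$. Over $\cP^0$ it is the smooth
fourfold of \ref{lpz} for the pair $X=\{g+my^2=0\}$, $H=\{y=0\}$, and
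$\sigma^2=\iota$. One recovers $(S,E)$ from $(Y,\sigma)$: the surface $S$ is the
fixed surface, and $m=0$ is the tangent hyperplane in the fixed point $x=z=0$.

Let $J=\pm\sigma^*$ act on $T$, with the sign for which $J=i$ on $H^{3,1}$.
Then $T$ is an $\cO$-lattice with $h(x,y)=(x,y)+i(x,Jy)$. Since $\sigma$
preserves the cones over curves in $S$, it acts trivially on $M$ and on $T^*/T$.
So $pT^*\subset T$, with index $2^8/2^6=4$, and $h\bmod p$ is an alternating
form on $T/pT^*$. On each of the three lattices strictly between $pT^*$ and $T$
the form $h$ is divisible by $p$, and the discriminant group has order $2^8$.
Hence each of them is isomorphic to $L$.

We may thus assume that $T=L_v$, the overlattice defined by a singular vector
$v\in V_4$. By Lemma \ref{onto} we can take any $v$. Let $\Gamma_T$ be the
kernel of $\Aut(T)\rightarrow O(T^*/T)$, so that $\Gamma\subset\Gamma_T$. If $v$
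is the class of $e'=e/p$, then $T=\cO e'\oplus\cO f\oplus L_0$. The maps
$e'\leftrightarrow f$ and $e'\mapsto e'+if$ show that $\Gamma_T$ acts as the
full symmetric group on the three lattices.

\subsection{Proposition.}\label{planes}
The period map is an isomorphism $\cP\cong(\BB-\cH(T))/\Gamma_T$ over $\cM^0$.
It maps $\cP^0$ onto the complement of $\cH(T^\vee)$.

\ts
Suppose that two points of $\cP^0$ have the same image in $\BB/\Gamma_T$. The
isometry between their lattices $T$ glues with the isometry between their
lattices $M$ given by the markings. By \ref{four} the result is induced by an
isomorphism of the fourfolds, which commutes with $\sigma$. So the period map
is injective on $\cP^0$. Both spaces have dimension seven, hence it is
birational.

A singular point of $Y$ has $z=0$ and $y\neq 0$, and $x$ is a singular point of
$E$. Take $m=x_0$ and write $g=x_0g_1+g_0(x_1,x_2,x_3)$. In the chart $y=1$
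the equation is $x_0(g_1+1)+g_0+z^2$. As $g_1=-1$ in the singular point, we can
use $g_1+1$ as a local coordinate in the radial direction of $x$. So the
singularity is a suspension of the singularity of the reduced plane cubic $E$,
and it is simple.

By \ref{four} the period map extends to $\cP$, and it has finite fibers since a
stable fourfold has finitely many automorphisms. By Zariski's main theorem it is
an open embedding. The cross ratios of $T$ are units on $\cP$, so the image does
not meet $\cH(T)$. The image is closed in $(\BB-\cH(T))/\Gamma_T$ because $\cP$
is proper over $\cM^0$. The last statement follows from \ref{lpz}, since a
singular and a smooth fourfold have different periods.
\qed

\subsection{Elliptic curves.}\label{ell}
Let $\cK$ be the moduli space of pairs $(E,\chi)$, where $E$ is an elliptic
curve and $\chi\in\Hom(Q,E)$. With ${\bf H}$ the upper half plane,
$$
\cK=\big({\bf H}\times\Hom(Q,\CC)\big)/\big(N\rtimes SL_2(\ZZ)\big),\qquad
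N:=\Hom(Q,\ZZ^2).
$$
Restriction of line bundles from $S$ to $E$ identifies $\cP^0$ with the subset
of $\cK$ where $\chi(\alpha)\neq 0$ for all roots $\alpha$. The general point
of the divisor $\chi(\alpha)=0$ corresponds to a surface with one node, with
vanishing root $\alpha$, and a smooth plane section (see \cite{Me}).

Let $\tilde\cK$ be the moduli space of triples $(\tE,\kappa,\tchi)$, where
$\kappa$ is a point of order two on the elliptic curve $\tE$ and
$\tchi\in\Hom(Q,\tE)\cong\tE^6$. This is the Kuga-Sato variety for weight $8$
and the group $\Gamma_0(2)$. Division by $\kappa$ gives a finite map
$\tilde\cK\rightarrow\cK$. Let $\tilde\cK^0$ be the inverse image of $\cP^0$.
Its complement consists of the $72$ irreducible divisors $\tchi(\alpha)=0$ and
$\tchi(\alpha)=\kappa$.

\subsection{Theorem.}\label{kuga}
For each singular vector $v\in V_4$, with $T=L_v$, there is an isomorphism
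$$
\tilde\cK^0\;\cong\;\big(\BB-\cH(T)-\cH(T^\vee)\big)/\Gamma\qquad(\subset\cG^0).
$$
It extends to an isomorphism at the general points of the $72$ divisors. The two
divisors defined by $\alpha$ correspond to mirrors, whose classes are the two
lifts of $\alpha\in v^\perp/v$ to $v^\perp$. The translations by
$\Hom(Q,\langle\kappa\rangle)$ correspond to elements of $O(V_4)$.

\ts
In the general point of the divisor $\chi(\alpha)=0$ in $\cK$, the fourfold $Y$
has one singularity, with equation $x_1^2+x_2^2+x_3^2+y^2+yz^2$. It is of type
$A_3$. As in \ref{planes}, the period map $\cK\dashrightarrow\BB/\Gamma_T$ is
therefore an open embedding near that point. A cross ratio of $S$ vanishes on the
divisor, so the divisor maps onto a mirror $x^\perp$ with $x\in T^*$ of norm
one. The reflection in $\alpha$ fixes the divisor pointwise, so $x$ has class
$\alpha$.

Let $\Gamma'$ be the intersection of the groups $\Gamma$ of the three lattices
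between $pT^*$ and $T$. It is normal in $\Aut(T)$. The inertia group of
$x^\perp$ in $\Gamma_T$ is generated by scalars and the reflection of order two in
$px$. Since $px$ is a root of all three lattices, this group lies in $\Gamma'$.
Any reflection of $T$ is a reflection in a vector of norm two, as in \ref{defL},
so its mirror does not meet $\cP^0$. Thus the cover $\BB/\Gamma'$ is unramified
over $\cK$ in codimension one. By purity it becomes trivial over
${\bf H}\times\Hom(Q,\CC)$, and we obtain a surjective homomorphism
$$
\rho:\;N\rtimes\big(SL_2(\ZZ)\times W(E_6)\big)\longrightarrow\Aut(T)/\Gamma' ,
$$
compatible with the maps of both groups to $W(E_6)$. We have to determine
$\rho^{-1}(\Gamma/\Gamma')$.

The action on the three lattices gives a surjection
$N\rtimes SL_2(\ZZ)\rightarrow S_3$. The image of $N$ is an abelian normal
subgroup. It is trivial, because the $SL_2(\ZZ)$-module $N/3N$ has no quotient of
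dimension one. Any surjection $SL_2(\ZZ)\rightarrow S_3$ is reduction modulo two,
up to an automorphism of $S_3$. So in a suitable basis the stabilizer of $L$ is
$N\rtimes\Gamma_0(2)$. The group $W(E_6)$ commutes with $SL_2(\ZZ)$, hence it
maps trivially to $S_3$ and it also stabilizes $L$.

Let $A\subset O(V_4)$ be the subgroup which fixes $v$ and acts trivially on
$v^\perp/v$. It is isomorphic to $\Hom(Q,\FF_2)$, acting on $v^\perp$ by
$\delta\mapsto\delta+a(\delta)v$. By Lemma \ref{onto} it is the quotient by
$\Gamma$ of the stabilizer of $L$ in $\Gamma_T$. So $\rho$ induces a
$W(E_6)$-equivariant surjection
$$
N\rtimes\Gamma_0(2)\longrightarrow A .
$$
The $W(E_6)$-module $A$ is absolutely irreducible. Therefore $\Gamma_0(2)$,
which commutes with $W(E_6)$, maps to zero. For the same reason the map on
$N=\Hom(Q,\ZZ^2)$ is composition with a nonzero homomorphism
$\lambda:\ZZ^2\rightarrow\FF_2$, and $\lambda$ is $\Gamma_0(2)$-invariant. The
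kernel is $\Hom(Q,\ker\lambda)\rtimes\Gamma_0(2)$, which is the group that defines
$\tilde\cK$. The group $A$ acts on $\tilde\cK$ by the translations in the
statement.

Finally, $A$ permutes the two divisors over $\chi(\alpha)=0$, and it interchanges
the two lifts of $\alpha$. So each lift is the class of one of these divisors.
\qed

\subsection{Corollary.}\label{cy}
The Baily-Borel compactification of $\cG$ has trivial canonical class and
canonical singularities. There is an automorphic form of weight $8$ on $\BB$
whose divisor is the sum of the mirrors. In particular, $\cG^0$ contains no
complete curve.

\ts
The holomorphic $7$-forms on a smooth projective model of $\tilde\cK$ correspond
to the cusp forms of weight $8$ for $\Gamma_0(2)$ \cite{Sh}. So they are the
multiples of
$$
\omega=\eta(\tau)^8\eta(2\tau)^8\,d\tau\wedge dz_1\wedge\ldots\wedge dz_6 .
$$
Hence the divisor of $\omega$ on $\cG$ is invariant under $O(V_4)$.

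The form $\omega$ has no zeros on $\tilde\cK^0$, and it does not vanish on the
$72$ divisors. Among these are all mirrors with class in $v^\perp$. Indeed, such
a mirror is the zero locus of a cross ratio of $T$, and the group $\Aut(T)$
permutes these mirrors transitively, as we now check. Their general points lie on
$\cH_t$, and by \ref{lpz} and \ref{four} they are periods of fourfolds with simple
singularities. These fourfolds are stable limits of those in \ref{setup}, so they
have an automorphism $\sigma$ and an equation of the same form, now with $S$
singular. The pairs $(S,E)$ with $S$ singular form an irreducible family.

Every nonsingular vector is perpendicular to a singular one, so $\omega$ vanishes
on no mirror. The remaining components of $\cG-\tilde\cK^0$ are given by $x^\perp$
with $x\in L_v-L$ of norm two. Such an $x$ is primitive in $L^*$ and has class
$v$, so the component determines $v$. Thus no nonzero sum of these components is
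invariant under $O(V_4)$, and the divisor of $\omega$ is zero.

The Baily-Borel boundary is finite and $\omega$ is regular on a resolution, which
proves the first statement. The pull-back of $\omega$ to $\BB$ is an automorphic
form of weight $8$, and its divisor is the ramification divisor. So an ample line
bundle is trivial on $\cG^0$.
\qed

\section{The retraction}

\subsection{}\label{wp}
We first write the cross ratios of $L$ as elliptic functions. Let
$D=\{\pm e_i\pm e_j\}$ be a subsystem of $E_6$ of type $D_4$, with root lattice
$Q(D)$, and let $\epsilon\in\Hom(Q(D),\langle\kappa\rangle)$. Choose
$z_1,\ldots,z_4\in\tE$ with $(\tchi-\epsilon)(e_i\pm e_j)=z_i\pm z_j$. They are
unique up to a common translation of order two. So the cross ratio of
$$
\wp(z_1),\quad\wp(z_2),\quad\wp(z_3),\quad\wp(z_4)
$$
is a well defined function on $\tilde\cK^0$, which we call $r_{D,\epsilon}$.

\subsection{Lemma.}\label{explicit}
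Each $r_{D,\epsilon}$ is the restriction of one of the cross ratios $r_c$ of $L$.

\ts
The subsystem $D$ corresponds to a singular plane in $v^\perp/v$. Lift it to a
plane in $v^\perp$. This plane lies in five maximal singular subspaces of $V_4$,
and we choose one, $Z$, which does not contain $v$. Then $v\not\in Z^\perp$. So
each coset $C_k$ of $Z$ has four elements in $v^\perp$, and these map
bijectively onto a quadruple $\bar C_k$ of perpendicular roots in $D$.

We restrict $r_c$ to a general fiber $\Hom(Q,\tE)$. By Theorem \ref{kuga}, its
fibers over $0,\infty,1$ are
$$
\sum_{\alpha\in\bar C_k}\{\tchi(\alpha)=\epsilon_\alpha\}\qquad(k=1,2,3)
$$
for certain $\epsilon_\alpha\in\{0,\kappa\}$. Let $\alpha\in\bar C_1$ and
$\beta\in\bar C_2$. A general point of the intersection of their divisors is a
point of indeterminacy of $r_c$, so it lies on the divisor of some
$\gamma\in\bar C_3$. Then $\gamma$ is the third positive root in the span of
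$\alpha$ and $\beta$, and $\epsilon_\gamma=\epsilon_\alpha+\epsilon_\beta$. Every
$A_2\subset D$ arises in this way, hence the $\epsilon_\alpha$ define a
homomorphism $\epsilon$ on $Q(D)$.

For a suitable order of the $z_i$, the function $r_{D,\epsilon}$ has the same
three fibers, so it equals $r_c$. The translations by
$\Hom(Q,\langle\kappa\rangle)$ permute the $r_c$, and they give all other
$\epsilon$. Reordering the triad gives the other orders of the $z_i$.
\qed

\subsection{Theorem.}\label{model}
Let $R$ be the map to a torus whose components are the cross ratios of $L$. Then
$\cY:=R(\cG^0)$ is closed, and $R:\cG^0\rightarrow\cY$ is finite and birational.
Thus $\cG^0$ is affine and it is the normalization of $\cY$.

\ts
By Proposition \ref{planes}, the map
$S_v:(\BB-\cH(L_v))/\Gamma\rightarrow\cM^0$ is proper for each singular vector
$v$. The intersection of the domains of these maps is $\cG^0$, because each
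nonsingular vector is perpendicular to some $v$. So the inverse image under $R$
of a compact set is a closed subset of an intersection of compact subsets of
$\cG$, and this intersection lies in $\cG^0$. Hence $R$ is proper, and by
Corollary \ref{cy} it is finite.

It remains to recover a general triple $(\tE,\kappa,\tchi)$ from the numbers
$r_{D,\epsilon}$. Let $\{\pm e_i\pm e_j\}$ be a subsystem $D_5$, and choose
$z_1,\ldots,z_5\in\tE$ with $\tchi(e_i\pm e_j)=z_i\pm z_j$. Let $t\in\tE$ satisfy
$2t=\kappa$. Adding $\kappa$ to one $z_i$, or adding $t$ to all of them, changes
$\tchi$ by a homomorphism to $\langle\kappa\rangle$.

Therefore the $r_{D,\epsilon}$ with $D\subset D_5$ determine the ten points
$\wp(z_i)$, $\wp(z_i+\kappa)$ up to a projective transformation. They thus also
determine the involution $j_1$ of this $\PP^1$ which is induced by translation by
$\kappa$. In the same way they determine the points $\wp(z_i+t)$ on a second
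$\PP^1$, with an involution $j_2$.

Since $2t\neq 0$, the map $z\mapsto(\wp(z),\wp(z+t))$ embeds $\tE$ in
$\PP^1\times\PP^1$. The involutions $(j_1,1)$ and $(1,j_2)$ preserve the image,
on which they act as $z\mapsto\kappa-z$ and $z\mapsto-z$. So $\tE$ is the inverse
image of a smooth curve of bidegree $(1,1)$ in
$(\PP^1/j_1)\times(\PP^1/j_2)$. Such a curve is determined by three of its
points, and we know five.

We have now recovered the curve $\tE$, the points $z_i$ and the two divisor
classes $h_1,h_2$ of degree two. In $Pic^0(\tE)$ one has
$$
\kappa=h_1-h_2,\qquad\tchi(e_i-e_j)=z_i-z_j,\qquad
\tchi(e_i+e_j)=z_i+z_j-h_1 .
$$
This gives $(\tE,\kappa)$ and the restriction of $\tchi$ to $D_5$, up to sign.
Two different subsystems $D_5$ with a common $A_4$ generate $Q$, and a common
root fixes their relative sign. Thus $R$ is birational.
\qed

\subsection{Theorem.}\label{retract}
Let $\cF^0:=(\cD-\cH(L))/\tilde O(L)$, a variety of dimension $14$. There is a
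morphism
$$
\Psi:\cF^0\longrightarrow\cG^0
$$
whose composition with the natural map $\cG^0\rightarrow\cF^0$ is the identity.
It is $O(V_4)$-equivariant and it preserves all cross ratios.

\ts
The real isometry $\phi:=(1+J)/\sqrt2$ of $L\otimes\RR$ fixes each point of
$\BB$, so it preserves $\cD$. Since $pL^*=L$, the map $1+J$ is an isometry from
$L^\vee$ onto $L$. Hence the cross ratios of $L^\vee$ are the functions
$r_c\circ\phi$.

Let $d$ be the dimension of $R(\cF^0)$. In a general point of $\cD$ the $dr_c$
span a space of dimension $d$, and so do the $d(r_c\circ\phi)$. By Theorem
\ref{orth} these are perpendicular subspaces of a non-degenerate space of
dimension $14$. Therefore $d\leq 7$.

The closure of $R(\cF^0)$ is irreducible and contains the closed seven
dimensional variety $\cY$, so it is equal to $\cY$. As $\cF^0$ is normal, the
dominant morphism $R:\cF^0\rightarrow\cY$ lifts uniquely to the normalization of
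$\cY$, which is $\cG^0$ by Theorem \ref{model}. This lift is $\Psi$. Uniqueness
of lifts shows that it is equivariant and that it is the identity on $\cG^0$.
\qed

\section{Cubic threefolds}

\subsection{} We return to a pair $(X,H)$ and its lattice $T$ of type $3$. The
discriminant group of $T$ belongs to the surface $X\cap H$. The next lemma shows
that the discriminant group of $T^\vee$, which has type $5$, belongs to $X$.

\subsection{Lemma.}\label{smith}
There is a natural isomorphism $T/2T^*\cong H^3(X,\FF_2)$.

\ts
Let $G=\langle\iota\rangle$ and let $k>8$ be odd. The fixed locus of $\iota$ on
$Y$ is the union of $X$ and a point. The cohomology of $X$ is torsion free, and
$H^3$ is its only group of odd degree. So restriction to the fixed locus gives
$$
H^k_G(Y,\ZZ)\;\cong\;H^3(X,\ZZ)\otimes H^{k-3}(G,\ZZ)\;=\;H^3(X,\FF_2).
$$
In the spectral sequence $H^a(G,H^b(Y,\ZZ))\Rightarrow H_G^{a+b}(Y,\ZZ)$, the only
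nonzero term of total degree $k$ is
$$
H^{k-4}(G,H^4(Y,\ZZ))=T/(1-\iota^*)H^4(Y,\ZZ)=T/2T^* .
$$
Here we used that the unimodular lattice $H^4(Y,\ZZ)$ projects onto $T^*$. Thus
$H^3(X,\FF_2)$ is a subquotient of $T/2T^*$, and both groups have order $2^{10}$.
\qed

\subsection{Markings.}
The lemma gives a quadratic form on $H^3(X,\FF_2)$. It is locally constant in
families of pairs, so it does not depend on $H$ and it is invariant under
monodromy. By \cite{Be}, the monodromy group on $H^3(X,\FF_2)$ is the full
orthogonal group of the usual quadratic refinement of the intersection form. That
group has no other nonzero invariant quadratic form, so the two forms agree.

A marking of $X$ is an isometry $H^3(X,\FF_2)\cong V_5$. Let $\cX$ be the variety
of smooth cubic forms in five variables with a marking. It is smooth and
connected, and $\cT=\cX/GL_5$.

\subsection{Theorem.}\label{main}
For each singular vector $v\in V_5$ and each singular plane $I\subset V_5$ there
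are dominant morphisms
$$
\Phi_v:\cT\longrightarrow\cG^0,\qquad S_I:\cT\longrightarrow\cM^0,
$$
which are equivariant for the stabilizers of $v$ and of $I$ in $O(V_5)$. If
$v\in I$, then $S_I$ is the composition of $\Phi_v$ with the surjective morphism
$S_{I/v}:\cG^0\rightarrow\cM^0$.

\ts
Let $\check\PP^4$ be the space of hyperplanes. By Lemma \ref{smith} and
\ref{lpz}, the period map is a dominant rational map
$$
\cX\times\check\PP^4\dashrightarrow(\cD-\cH(T^\vee))/\tilde O(T^\vee).
$$
It is defined where $H$ is transverse to $X$. It is also defined in the general
points of the divisor where $H$ is tangent to $X$. Indeed, the period map to
$\cD/O^+(T)$ extends to these points and maps them outside
$\cH_n=\cH(T^\vee)$, and it lifts to the finite cover because the source is
normal. So the map is defined outside a subset of codimension two.

The overlattice $(T^\vee)_v$ has type $4$, and we identify it with $L$. Then
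$\cH(L)\subset\cH(T^\vee)$ and $\tilde O(T^\vee)\subset\tilde O(L)$, so the target
of the period map dominates $\cF^0$. Composing with $\Psi$ we get a dominant
rational map from $\cX\times\check\PP^4$ to $\cG^0$.

Since $\cG^0$ is affine, this map extends to a morphism, and for the same reason it
is constant on each $\check\PP^4$. It is $GL_5$-invariant, so it descends to a
morphism $\Phi_v$ on $\cT$. Its equivariance follows from that of $\Psi$.

The same argument applies to the map $S_I$ of Proposition \ref{cross} for the
lattice $T^\vee$, since $\cM^0$ is affine. The factorization holds because
$\Psi$ preserves cross ratios. The map $\cG^0\rightarrow\cM^0$ is surjective by
Theorem \ref{kuga}, since every smooth cubic surface has a smooth plane section.
\qed

\subsection{} The surface $S_I(X)$ can be described as follows. For a general
hyperplane $H$, the lattice $(T^\vee)_I$ has type $3$, so it is the Hodge
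structure of a second pair $(X',H')$. Then $S_I(X)=X'\cap H'$. The pair $(X',H')$
moves with $H$, but this surface does not.

\subsection{Theorem.}\label{finite}
The product of the maps $S_I$,
$$
\cT\longrightarrow(\cM^0)^{19635},
$$
is generically finite onto its image.

\ts
The cross ratios of $T^\vee$ are functions on $\cT$, and we show that ten of them
are independent. For a triad $c$, let $m_c$ be the function on $V_5$ which is $1$
on $C_1$, $-1$ on $C_2$ and $0$ elsewhere.

We first show that the vectors $(m_c(\delta))_c$ of any ten distinct nonsingular
$\delta$ are linearly independent. Put
$b(\delta,\delta')=\sum_c m_c(\delta)m_c(\delta')$. Suppose that $\delta$ and
$\delta'$ lie in $Z^\perp$. Then the six triads of $Z$ contribute $4$ to this sum if
$\delta,\delta'$ are in the same coset, and $-2$ otherwise.

Let $k$ be the number of $Z$ with $\delta\in Z^\perp$. Of the other nonsingular
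vectors, $255$ are perpendicular to $\delta$ and $272$ are not. By Witt's theorem
the stabilizer of $\delta$ is transitive on both sets. Each such $Z^\perp$ contains
$15$ vectors of the first set and $32$ of the second. Therefore
$b(\delta,\delta)=4k$, and for $\delta'\neq\delta$ the value $b(\delta,\delta')$ is
$$
4k\cdot\frac{15}{255}=\frac{4k}{17}\qquad{\rm or}\qquad
-2k\cdot\frac{32}{272}=-\frac{4k}{17}.
$$
The Gram matrix of the ten vectors is thus diagonally dominant, hence invertible.

Now let $X_0$ be the Segre cubic $\sum x_i=\sum x_i^3=0$ in $\PP^5$, and let $H$ be
a general hyperplane. The ten nodes of $X_0$ are the permutations of
$(1:1:1:-1:-1:-1)$. The cubic $(x_1+x_2)(x_1+x_3)(x_2+x_3)$ vanishes in all nodes but
one, so they can be smoothed independently. Near $(X_0,H)$ the discriminant is
therefore $t_1\cdots t_{10}=0$, where the $t_j$ are part of a coordinate system.

The fourfold $Y$ has ten nodes as well. Its vanishing cycles
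$y_1,\ldots,y_{10}$ are perpendicular vectors of norm two in $T$, and they are
perpendicular to the period of $(X_0,H)$. Their classes $\delta_j\in T/2T^*$ are
distinct. Otherwise some $(y_i-y_j)/2$ would be a vector of norm one in $T^*$, and
the period would lie on $\cH_t$, whereas $X_0\cap H$ is smooth.

The general point of $t_j=0$ maps to a general point of $y_j^\perp$. By Proposition
\ref{cross} there are rational numbers $a_j>0$, independent of $c$, such that
$$
r_c=u_c\prod_j t_j^{a_jm_c(\delta_j)} ,
$$
where $u_c$ is a unit on the cover obtained by adjoining the $\sqrt{t_j}$. So the
matrix $(t_j\,\partial\log r_c/\partial t_j)$ has rank ten in $(X_0,H)$, and hence
also in nearby smooth pairs.
\qed

\subsection{Corollary.}
A subgroup of finite index in the fundamental group of the space of smooth cubic
threefolds maps onto a subgroup of finite index in $\pi_1(\cM^0)$. On a dense Zariski
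open subset of $\cT$, the monodromy group of $\Phi_v$ is a lattice in $PU(7,1)$.

\ts
A dominant morphism of smooth connected varieties induces a map of fundamental groups
whose image has finite index. Apply this to $\cX\rightarrow\cM^0$, and to $\Phi_v$ on
the smooth part of $\cT$ which lies over the open subset of $\cG^0$ where
$\BB\rightarrow\cG$ is a covering.
\qed

\end{document}
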